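\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\renewcommand{\H}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\FF}{\mathcal F}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\emp}{\underline{\emptyset}}
\newcommand{\good}[1]{\overset{#1}{\twoheadrightarrow}}
\DeclareMathOperator{\HH}{h}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\Irr}{Irr}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\title{Signed sums of Specht modules and simple modules for Hecke algebras
of type $G(p,p,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Hu's classification of the simple modules over the
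cyclotomic Hecke algebras of type $G(p,p,n)$ [J.~Hu, Represent. Theory 11
(2007) 16--44]. Starting from the labelling of the simple modules of the
Ariki--Koike algebra by Kleshchev multipartitions, we determine the effect of
the automorphism $T_0\mapsto\eps T_0$ on the labels. An explicit signed sum of
Specht modules replaces the canonical bases of the earlier proofs, and the
modular branching rule is not assumed. The argument is the same over every
field. We also recover Hu's formulas for the number of simple modules, as a
single sum over the common divisors of $p$ and $n$.
\end{abstract}

\section{Introduction}

The simple modules of an Ariki--Koike algebra are labelled by Kleshchev
multipartitions (\cite{A2}), which are the vertices of a labelled graph called
Kleshchev's good lattice. The Hecke algebra $\H_q(p,p,n)$ of type $G(p,p,n)$
is the subalgebra of an Ariki--Koike algebra fixed by an automorphism $\sigma$,
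which multiplies the generator $T_0$ by a primitive $p$-th root of unity
$\eps$. By Clifford theory, its simple modules are classified once one knows
the permutation $\HH$ of the Kleshchev multipartitions induced by $\sigma$. The
main theorem of Hu \cite{Hu2} computes this permutation: take a path from the
empty multipartition to $\lam$ and multiply its labels by $\eps$; the result
is a path to $\HH(\lam)$.
\smallskip

Hu's proof compares the canonical bases of two Fock spaces. The shortest route
to the theorem that we know of in the later literature passes through Ariki's
modular branching rule \cite{A3}, whose proof again works with canonical bases.
In both cases the difficulty is to relate the good nodes of $\lam$ to the
restriction of the simple module $D^\lam$. Here we do this directly. Attach a
variable $x_\gamma$ to each addable or removable $i$-node $\gamma$ of $\lam$.
On classes of Specht modules, $i$-restriction becomes the derivation
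$\sum_\gamma\partial/\partial x_\gamma$, and the signature rule is encoded by
the polynomial
$$
\prod_{\text{cancelled pairs }(\rho,\alpha)}(x_\rho-x_\alpha)
\prod_{\text{normal nodes }\gamma}x_\gamma .
$$
Differentiating it shows that the module which restricts as $D^\lam$ ought to
has a label $\pi(\lam)\trianglelefteq\lam$. The map $\pi$ is a permutation of a
finite set, so it is the identity.
\smallskip

Section 2 fixes the notation and lists the results quoted in this argument.
The only deep one is Ariki's labelling of the simple modules, which is needed
to state Hu's theorem. In Section 3 we state the classification (Theorems
\ref{main1} and \ref{main2}) and compare our proof with earlier work. The
proofs occupy Sections 4 and 5. In Section 6 we count the simple modules.

\section{Preliminaries}

Let $K$ be a field and let $q,Q_1,\dots,Q_r\in K^\times$, with $q\neq1$. The
affine Hecke algebra $\H_n^{\aff}$ is generated by the Iwahori--Hecke algebra
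of $\mathfrak S_n$, in which $(T_j+1)(T_j-q)=0$, and the ring
$R_n=K[X_1^{\pm1},\dots,X_n^{\pm1}]$, subject to
\begin{equation}\label{rel}
T_jg=(s_jg)T_j-(q-1)X_{j+1}\,\partial_jg,\qquad
\partial_jg:=\frac{g-s_jg}{X_j-X_{j+1}}\qquad(g\in R_n).
\end{equation}
Here $s_j$ exchanges $X_j$ and $X_{j+1}$. The elements $T_w$,
$w\in\mathfrak S_n$, form a basis of $\H_n^{\aff}$ as a right $R_n$-module.
Induction on the length $l(w)$ gives
\begin{equation}\label{tri}
X_jT_w\in T_wX_{w^{-1}(j)}+\sum_{l(u)<l(w)}T_uR_n .
\end{equation}
The {\it Ariki--Koike algebra} $\H_n$ is the quotient of $\H_n^{\aff}$ by the
relation $\prod_c(X_1-Q_c)=0$. The image of $X_1$ is written $T_0$, and
$\H_0=K$. All modules are finite-dimensional left modules.

For $i\in K^\times$ and an $\H_n^{\aff}$-module $M$, let $e_iM$ be the
generalized $i$-eigenspace of $X_n$ on $M$ (and $e_iM=0$ if $n=0$). It is an
$\H_{n-1}^{\aff}$-module. The functor $e_i$ is exact and sends $\H_n$-modules
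to $\H_{n-1}$-modules. It therefore acts on the direct sum of the Grothendieck
groups of the $\H_n$, in which the class of $M$ is written $[M]$.
\smallskip

We identify an $r$-multipartition $\lam=(\lam^{(1)},\dots,\lam^{(r)})$ with its
set of nodes $\{(a,b,c)\mid 1\leq b\leq\lam^{(c)}_a\}$. A node $(a,b,c)$ is
{\it above} $(a',b',c')$ if $c<c'$, or if $c=c'$ and $a<a'$. Moving a node
downwards makes a multipartition strictly smaller in the dominance order
$\trianglelefteq$. The {\it residue} of $(a,b,c)$ is $q^{b-a}Q_c$, and a node
of residue $i$ is an {\it $i$-node}.

The {\it $i$-signature} of $\lam$ lists its addable and removable $i$-nodes
from top to bottom, as letters $A$ and $R$. The neighbours of an $i$-node have
residues $q^{\pm1}i\neq i$. Hence adding or removing an $i$-node switches one
letter of the $i$-signature, leaves its other letters alone, and does not
affect the $j$-signature for $j\notin\{i,qi,q^{-1}i\}$.

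Regard each $R$ as an opening bracket and each $A$ as a closing bracket, and
pair them in the usual way. The unpaired letters form a word
$A\cdots AR\cdots R$. The unpaired removable nodes are the {\it normal}
$i$-nodes, and the highest of them is the {\it good} $i$-node. We write
$\lam\good{i}\mu$ if removing the good $i$-node of $\mu$ gives $\lam$. Let
$\nu_i(\lam)$ be the number of normal $i$-nodes of $\lam$, and let
$\tp_i\lam$ be the result of removing all of them.

Removing a good $i$-node does not change the pairs. So $\tp_i\lam$ is reached
from $\lam$ by removing good $i$-nodes $\nu_i(\lam)$ times, and $\lam$ is
recovered from $\tp_i\lam$ by adding the $\nu_i(\lam)$ lowest unpaired addable
$i$-nodes. Consequently
\begin{gather}
\text{$\lam$ is determined by $\nu_i(\lam)$ and $\tp_i\lam$,}\label{det}\\
\lam\good{i}\mu\iff
\nu_i(\mu)=\nu_i(\lam)+1\ \text{ and }\ \tp_i\mu=\tp_i\lam.\label{arrow}
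\end{gather}

A multipartition is {\it Kleshchev} if it is the end of a directed path
starting at the empty multipartition $\emp$. These multipartitions and the
arrows between them form {\it Kleshchev's good lattice} $\KK$. Those of size
$n$ form the set $\KK_n$.

Let $S^\lam$ be the Specht module of Dipper--James--Mathas \cite{DJM}, and let
$D^\lam$ be its quotient by the radical of its bilinear form. We use the
following standard facts.

\begin{thm}\label{known}
1) {\rm(\cite[Theorem 3.30]{DJM})} The nonzero $D^\lam$ with $|\lam|=n$ are
absolutely simple, and every simple $\H_n$-module is isomorphic to exactly one
of them. Moreover
$[S^\lam]\in[D^\lam]+\sum_{\mu\vartriangleleft\lam}\Z[D^\mu]$.
\smallskip

2) {\rm(\cite{A1}, \cite[\S1]{AM}; see also \cite{M})}
$e_i[S^\lam]=\sum_\gamma[S^{\lam\setminus\{\gamma\}}]$, where $\gamma$ runs
over the removable $i$-nodes of $\lam$.
\smallskip

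3) {\rm(\cite[(2.9), (2.11)]{AM}, \cite{A2})} The set $\KK$ is closed under
the removal of good nodes, and $D^\lam\neq0$ exactly when $\lam\in\KK$.
\end{thm}

Part 3) is often stated for parameters that are powers of $q$. The general
form follows from the usual reduction to one $q$-orbit of parameters at a time
(\cite{DM}).

\section{Classification of simple $\H_q(p,p,n)$-modules}

Let $\eps\in K$ be a primitive $p$-th root of unity, and suppose that
$(\eps Q_1,\dots,\eps Q_r)$ is a rearrangement of $(Q_1,\dots,Q_r)$. The
automorphism $X_j\mapsto\eps X_j$, $T_w\mapsto T_w$ of $\H_n^{\aff}$ then
induces an automorphism $\sigma$ of $\H_n$. Write $M^\sigma$ for the module $M$
with $x$ acting as $\sigma(x)$. By Theorem \ref{known}, there is a permutation
$\HH$ of $\KK$ such that
$$(D^\lam)^\sigma\cong D^{\HH(\lam)} .$$
It generates an action of $\Z/p\Z$. Let $o(\lam)$ be the order of the
stabilizer of $\lam$.

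If the parameters are $1,\eps,\dots,\eps^{p-1}$ in some order, we write
$\H_q(p,n)$ for $\H_n$. Its subalgebra generated by
$T_0^{-1}T_1T_0,T_1,\dots,T_{n-1}$ is $\H_q(p,p,n)$. Clifford theory gives the
following.

\begin{lem}[{\cite[(5.4)--(5.6)]{Hu1}}]\label{cliff}
Let $n\geq1$ and assume that $\H_q(p,p,n)$ is split over $K$. For
$\lam\in\KK_n$, the restriction of $D^\lam$ to $\H_q(p,p,n)$ is a direct sum of
$o(\lam)$ simple modules. As $\lam$ runs over representatives of the
$\HH$-orbits, each simple $\H_q(p,p,n)$-module occurs exactly once among these
summands.
\end{lem}

The classification is thus completed by the next two theorems, which are due
to Hu. Their proofs use neither Lemma \ref{cliff} nor its splitting hypothesis.

\begin{thm}\label{main1}
If $\emp\good{i_1}\cdot\good{i_2}\cdots\good{i_n}\lam$ is a path in $\KK$, then
$\KK$ also contains the path
$$\emp\good{\eps i_1}\cdot\good{\eps i_2}\cdots\good{\eps i_n}\HH(\lam).$$
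\end{thm}

If $\eps=q^\ell$ and residues are recorded by their exponents as powers of
$q$, the rule adds $\ell$ to each label. This is \cite[Theorem 3.6]{Hu2}. The
form above also covers \cite[Remark 3.10]{Hu2} and the extension to type
$G(r,p,n)$ in \cite{Hu3}. Our assumption $q\neq1$ is automatic in the
non-separated case studied in \cite{Hu2}, where
$\langle q\rangle\cap\langle\eps\rangle\neq\{1\}$.
\smallskip

For the second theorem, let $k$ be the least positive integer with
$\eps^k\in\langle q\rangle$, and write $p=dk$. Arrange the parameters of
$\H_q(p,n)$ in $k$ consecutive blocks, the $j$-th being
$\eps^{j-1}(1,\eps^k,\dots,\eps^{(d-1)k})$. Accordingly, write a
$p$-multipartition as $\lam=(\lam^{[1]},\dots,\lam^{[k]})$, where the
$\lam^{[j]}$ are $d$-multipartitions. Let $\KK'$ be the good lattice for the
parameters $(1,\eps^k,\dots,\eps^{(d-1)k})$, and let $\HH'$ be its permutation
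defined by the $d$-th root of unity $\eps^k$.

\begin{thm}\label{main2}
For every $\lam\in\KK$, each $\lam^{[j]}$ lies in $\KK'$, and
$$\HH(\lam)=\bigl(\HH'(\lam^{[k]}),\lam^{[1]},\dots,\lam^{[k-1]}\bigr).$$
\end{thm}

This is \cite[Theorem 3.8]{Hu2}. Since $K$ is arbitrary in both theorems, they
include \cite[Theorem 3.9]{Hu2}.

\begin{rem}
In \cite{Hu2}, the first theorem is proved over $\mathbb C$ using Ariki's
theorem \cite{A1} that canonical bases compute decomposition numbers. The
second is obtained from explicit Morita equivalences, and a further argument
treats other fields. Genet and Jacon \cite{GJ} describe the twist over
$\mathbb C$ in the FLOTW labelling, by means of the $a$-function and Ariki's
theorem. Jacon \cite{J} proves combinatorially that the shifted labels form a
path, and takes the link with modules from \cite{GJ}. Hu, Mathas and Rostam
\cite{HMR} obtain a classification from diagrammatic Cherednik algebras.

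Theorem \ref{main1} also follows at once from the modular branching rule. The
proof of that rule in \cite{A3} uses, besides Theorem \ref{known}, the main
theorem of \cite{A1}, Kashiwara's formulas for the action on global bases, and
Grojnowski's identification \cite{G} of the crystal of simple modules. It then
treats positive characteristic by modular reduction. Lemma \ref{key} and
Proposition \ref{match} below replace these four steps. We do not reprove
Theorem \ref{known}(3), whose proof in \cite{A2} does use canonical bases. Only
its statement, which specifies the set of labels, enters our argument.
\end{rem}

\begin{rem}
Lemmas \ref{kato} and \ref{gv} are due to Kato \cite{Ka} and
Grojnowski--Vazirani \cite{GV}; we include proofs for completeness. Proposition
\ref{match} adapts a known principle: two perfect bases, in the sense of
Berenstein--Kazhdan \cite{BK}, have the same crystal if they differ by a
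unitriangular matrix (Dudas--Varagnolo--Vasserot
\cite[Proposition 1.10]{DVV}). Our observation is that the comparison can be
made for one residue at a time, with vectors that depend on the residue.
Explicit vectors then suffice. They are the familiar cup diagram vectors in a
tensor power of the two-dimensional $\mathfrak{sl}_2$-module (see \cite{FK}).
\end{rem}

\section{Proof of Theorem \ref{main1}}

Fix $i\in K^\times$. For a nonzero module $M$, put
$\nu_i(M)=\max\{k\mid e_i^kM\neq0\}$. The first two lemmas establish the
analogue of (\ref{det}) for simple modules.

\begin{lem}\label{kato}
Up to isomorphism, $\H_k^{\aff}$ has a unique simple module on which every
$X_j-i$ is nilpotent. Its dimension is $k!$.
\end{lem}

\begin{proof}
Let $P=\H_k^{\aff}\otimes_{R_k}K$, where each $X_j$ acts on $K$ as $i$. By
(\ref{tri}), $X_j-i$ sends the basis vector $T_w\otimes1$ into the span of the
$T_u\otimes1$ with $l(u)<l(w)$. So $X_j-i$ is nilpotent on $P$, and
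$f=\prod_j(X_j-i)^{k-j}$, whose degree is the length of the longest permutation
$w_0$, maps $P$ into $K(1\otimes1)$. Any simple module as in the statement has
a common eigenvector for the $X_j$, and so is a quotient of $P$. It remains to
show that $P$ is simple.

Let $M\neq0$ be a submodule of $P$, and let $I$ be its annihilator in $R_k$.
For $\Theta_j=(X_j-X_{j+1})T_j+(q-1)X_{j+1}$, the defining relations give
$$
gT_j-T_jg=(\partial_jg)\Theta_j,\qquad
\Theta_j^2=(qX_j-X_{j+1})(qX_{j+1}-X_j).
$$
The only eigenvalue of $\Theta_j^2$ is $(q-1)^2i^2\neq0$, so $\Theta_jM=M$. The
first identity now shows that $\partial_jI\subseteq I$. Since
$\partial_{w_0}f=1\notin I$, we have $f\notin I$. Thus $M$ contains
$fM=K(1\otimes1)$, and $M=P$.
\end{proof}

\begin{lem}\label{gv}
Let $D$ be a simple $\H_n$-module and $k=\nu_i(D)$. There is a simple
$\H_{n-k}$-module $\tp_iD$ with $e_i^k[D]=k!\,[\tp_iD]$. The module $D$ is
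determined up to isomorphism by $k$ and $\tp_iD$.
\end{lem}

\begin{proof}
We may assume $k>0$. Let
$B=\H_{n-k}^{\aff}\otimes\H_k^{\aff}\subseteq\H_n^{\aff}$. The space $e_i^kD$
is a simultaneous generalized eigenspace of the symmetric polynomials in
$X_{n-k+1},\dots,X_n$. These are central in $B$, so $e_i^kD$ is a $B$-module.
Choose a simple $B$-submodule $N$ of it. Then $D$ is a quotient of
$$W=\H_n^{\aff}\otimes_BN=\bigoplus_wT_w\otimes N,$$
where $w$ runs over the permutations increasing on $\{1,\dots,n-k\}$ and on
$\{n-k+1,\dots,n\}$.

Order the summands by length. By (\ref{tri}), $X_j$ acts on $W$ by a block
triangular matrix, whose diagonal block at $w$ is the action of
$X_{w^{-1}(j)}$ on $N$. If $w\neq1$, then $j=w(n-k)$ exceeds $n-k$. For this
$j$ the block is the action of $X_{n-k}$ on $N$, which has no eigenvalue $i$
because $e_i^{k+1}D=0$. Therefore $e_i^kW=1\otimes N$. By exactness,
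$e_i^kD=N$, and $D$ is the only composition factor of $W$ not killed by
$e_i^k$. In particular $N$ determines $D$.

Let $\tp_iD$ be a simple $\H_{n-k}$-submodule of $N$. It is absolutely simple,
so $N\cong\tp_iD\otimes P$ for a simple $\H_k^{\aff}$-module $P$. This $P$ must
be the module of Lemma \ref{kato}, and both assertions follow.
\end{proof}

We come to the signed sums of Specht modules.

\begin{lem}\label{key}
There are classes
$c_\lam\in[S^\lam]+\sum_{\mu\vartriangleleft\lam}\Z[S^\mu]$, one for each
multipartition $\lam$, such that, with $k=\nu_i(\lam)$,
$$e_i^kc_\lam=k!\,c_{\tp_i\lam},\qquad e_i^{k+1}c_\lam=0 .$$
\end{lem}

\begin{proof}
Let $\Gamma$ be the set of addable and removable $i$-nodes of $\lam$. For each
$Y\subseteq\Gamma$, the set $\lam_Y=(\lam\setminus\Gamma)\cup Y$ is a
multipartition whose removable $i$-nodes are the elements of $Y$. Take
commuting variables $x_\gamma$, $\gamma\in\Gamma$, and define a linear map on
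the $\Z$-span of the squarefree monomials by
$$\Phi\Bigl(\prod_{\gamma\in Y}x_\gamma\Bigr)=[S^{\lam_Y}].$$
Theorem \ref{known}(2) says that $e_i\Phi=\Phi\delta$, where
$\delta=\sum_{\gamma}\partial/\partial x_\gamma$.

Let $\gamma_1,\dots,\gamma_k$ be the normal $i$-nodes of $\lam$. Let
$\Delta=\prod(x_\rho-x_\alpha)$, the product being over the pairs in the
$i$-signature, with $\rho$ removable and $\alpha$ addable. Put
$$c_\lam=\Phi(\Delta\,x_{\gamma_1}\cdots x_{\gamma_k}).$$
Choosing $x_\rho$ in every factor of $\Delta$ gives the term $[S^\lam]$. Any
other choice moves some nodes $\rho$ down to their partners $\alpha$, and so
gives $\pm[S^\mu]$ with $\mu\vartriangleleft\lam$.

The derivation $\delta$ kills each $x_\rho-x_\alpha$. Hence
$$\delta^k(\Delta\,x_{\gamma_1}\cdots x_{\gamma_k})=k!\,\Delta,\qquad
\delta\Delta=0 .$$
Finally, $\tp_i\lam$ has the same $\Gamma$, $\Phi$ and $\Delta$ as $\lam$, and
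has no normal $i$-node. So $c_{\tp_i\lam}=\Phi(\Delta)$.
\end{proof}

For example, let $q$ have order $6$, and take the parameters $(1,q^2,q^4)$ and
$i=q$. The $i$-signature of $\lam=((2),(1),(4))$ is $RAR$, and
$$\begin{aligned}
c_\lam&=[S^{((2),(1),(4))}]-[S^{((1),(1^2),(4))}],\\
e_ic_\lam&=[S^{((2),(1),(3))}]-[S^{((1),(1^2),(3))}]=c_{\tp_i\lam}.
\end{aligned}$$

\begin{prop}\label{match}
For every $\lam\in\KK$, we have $\nu_i(D^\lam)=\nu_i(\lam)$ and
$\tp_iD^\lam\cong D^{\tp_i\lam}$.
\end{prop}

\begin{proof}
Let $\lam\in\KK_n$ and $k=\nu_i(\lam)$. By Theorem \ref{known}, we can write
$c_\lam=\sum_\mu a_\mu[D^\mu]$, where the sum is over the $\mu\in\KK_n$ with
$\mu\trianglelefteq\lam$, and $a_\lam=1$. Let $s$ be the largest value of
$\nu_i(D^\mu)$ with $a_\mu\neq0$. By Lemma \ref{gv},
\begin{equation}\label{compare}
e_i^sc_\lam=s!\sum_{\nu_i(D^\mu)=s}a_\mu[\tp_iD^\mu],
\end{equation}
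and the simple modules on the right are pairwise non-isomorphic. Thus
$e_i^sc_\lam\neq0$, while $e_i^{s+1}c_\lam=0$.

On the other hand, $\tp_i\lam\in\KK$ by Theorem \ref{known}(3). So Lemma
\ref{key} shows that the simple module $D^{\tp_i\lam}$ occurs in $e_i^kc_\lam$
with coefficient $k!$, while $e_i^{k+1}c_\lam=0$. Hence $s=k$, and
$D^{\tp_i\lam}$ occurs in (\ref{compare}). In other words, there is
$\pi(\lam)\in\KK_n$ with
$$
\pi(\lam)\trianglelefteq\lam,\qquad
\nu_i(D^{\pi(\lam)})=\nu_i(\lam),\qquad
\tp_iD^{\pi(\lam)}\cong D^{\tp_i\lam}.
$$
By (\ref{det}), the last two conditions make $\pi:\KK_n\to\KK_n$ injective. So
$\pi$ is a permutation of a finite set, and the chain
$\lam\trianglerighteq\pi(\lam)\trianglerighteq\pi^2(\lam)\trianglerighteq\cdots$
returns to $\lam$. This forces $\pi(\lam)=\lam$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main1}]
Let $\lam,\mu\in\KK$. By (\ref{arrow}) and Proposition \ref{match}, for every
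$i\in K^\times$,
$$
\lam\good{i}\mu\iff
\nu_i(D^\mu)=\nu_i(D^\lam)+1\ \text{ and }\ \tp_iD^\mu\cong\tp_iD^\lam .
$$
Since $\sigma(X_n)=\eps X_n$, we have $e_{\eps i}(M^\sigma)=(e_iM)^\sigma$. For
a simple module $D$ this gives $\nu_{\eps i}(D^\sigma)=\nu_i(D)$ and
$\tp_{\eps i}(D^\sigma)\cong(\tp_iD)^\sigma$. Therefore $\lam\good{i}\mu$
implies $\HH(\lam)\good{\eps i}\HH(\mu)$. Apply this to each arrow of the given
path, and note that $\HH(\emp)=\emp$.
\end{proof}

\section{Proof of Theorem \ref{main2}}

The cosets $\eps^{j-1}\langle q\rangle$, $1\leq j\leq k$, are disjoint, and the
nodes of the $j$-th block have their residues in the $j$-th coset. For
$i\in\langle q\rangle$, the $\eps^{j-1}i$-signature of $\lam$ is therefore the
$i$-signature of $\lam^{[j]}$ for the parameters of $\KK'$. So a path from
$\emp$ to $\lam$ is an interleaving of $k$ paths in $\KK'$. The $j$-th of them
ends at $\lam^{[j]}$, and its labels appear multiplied by $\eps^{j-1}$.

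Multiply all labels by $\eps$. By Theorem \ref{main1}, the new path ends at
$\HH(\lam)$. For $j<k$, the $j$-th path is transferred unchanged to block
$j+1$, where it still ends at $\lam^{[j]}$. In the $k$-th path, a label
$\eps^{k-1}i$ becomes $\eps^ki\in\langle q\rangle$. This path is thus
transferred to the first block, with its labels in $\KK'$ multiplied by
$\eps^k$. By Theorem \ref{main1} for $\KK'$, it ends at $\HH'(\lam^{[k]})$.
\qed

\section{Closed formula for the number of simple modules}

The counting formulas of \cite[\S6]{Hu2} were derived from Naito--Sagaki's
theorem \cite{NS} on Lakshmibai--Seshadri paths. We use instead the FLOTW model
of the good lattice, in which $\HH$ rotates the components. The rotation comes
from \cite{GJ}, the description of the order by diagonals appears in
\cite[\S4]{Hu3}, and the repetition map below is Jacon's \cite[\S3.2]{J}.
Writing residues multiplicatively lets us treat all values of $q$ together.
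\smallskip

We work with $\H_q(p,n)$. Index the components by $c\in\Z/p\Z$, so that
$(a,b,c)$ has residue $q^{b-a}\eps^c$. Distinct addable or removable $i$-nodes
of a multipartition have distinct values of $b-a$. Listing them by decreasing
$b-a$ gives the {\it diagonal $i$-signature}. Define pairs, good nodes and
arrows from this word as in Section 2, the good node being the first unpaired
$R$. Let $\FF(q,\eps)$ be the graph of multipartitions reached from $\emp$ by
these arrows.

We quote one further result. Let $e\geq2$ and $0\leq v_1<\cdots<v_d<e$, and
give a node the residue $b-a+v_c$ modulo $e$. Form signatures by listing nodes
by increasing $b-a+v_c$, and by decreasing $c$ in case of a tie. Then the
connected component of $\emp$ is the crystal graph of the irreducible
$\widehat{\mathfrak{sl}}_e$-module of highest weight $\sum_c\Lambda_{v_c}$
(\cite{JMMO}, \cite{FLOTW}). The same is true for the order of Section 2
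(\cite[(2.11)]{AM}).

\begin{lem}\label{model}
The set $\FF(q,\eps)$ is closed under the removal of diagonal good nodes. There
is an isomorphism of labelled graphs $\KK\cong\FF(q,\eps)$ fixing $\emp$. It
carries $\HH$ to the rotation which moves component $c$ to position $c+1$.
\end{lem}

\begin{proof}
As in Section 5, both graphs are products over the $q$-orbits of parameters,
so the first two claims can be checked on one orbit. If $q$ has infinite
order, an orbit contains one parameter and the two signatures agree. Otherwise
let $q$ have order $e=d\ell$, where $d=|\langle q\rangle\cap\langle\eps\rangle|$.
After renumbering, the parameters in an orbit are $zq^{-v_c}$ for some $z$,
with $(v_c)=(0,\ell,\dots,(d-1)\ell)$. Transpose every component. Residues
become $zq^{-(b-a+v_c)}$, and nodes are now listed by increasing $b-a$. Since
$|v_c-v_{c'}|<e$, this agrees with the order quoted above on nodes of equal
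residue. Thus, for either signature, the component of $\emp$ is the crystal
whose highest weight is the sum of the fundamental weights indexed by the
parameters. (The Dynkin diagram has vertex set $z\langle q\rangle$, with $i$
joined to $qi$.) This proves the first two claims.

The rotation fixes $\emp$, preserves $b-a$, and multiplies residues by $\eps$.
So it multiplies the labels of every path by $\eps$, and corresponds to $\HH$
by Theorem \ref{main1}.
\end{proof}

Let $p=mt$. The multipartitions fixed by the $m$-th power of the rotation are
the $t$-fold repetitions $\mu^{\times t}=(\mu,\dots,\mu)$ of
$m$-multipartitions $\mu$.

\begin{lem}\label{fold}
Let $\mu\neq\emp$. Then $\mu^{\times t}\in\FF(q,\eps)$ if and only if
$q^t\neq1$ and $\mu\in\FF(q^t,\eps^t)$.
\end{lem}

\begin{proof}
All signatures here are diagonal, and those of $m$-multipartitions are taken
with respect to $(q^t,\eps^t)$. Put $\zeta=\eps^m$, a primitive $t$-th root of
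unity. The $t$ copies of a node $(a,b,c)$ have residues $\zeta^jq^{b-a}\eps^c$,
$0\leq j<t$. These are all the $t$-th roots of $(q^t)^{b-a}(\eps^t)^c$. Hence
{\it the $i$-signature of $\mu^{\times t}$ is the $i^t$-signature of $\mu$.}

If $q^t=1$, a nonempty signature of $\mu$ lists all addable and removable
nodes of one component, and reads $ARAR\cdots A$. Then $\mu^{\times t}$ has no
good node, so it is not in $\FF(q,\eps)$.

Let $q^t\neq1$. No two of the residues $\zeta^ji$ have ratio $q$, so adding a
node with one of them does not affect the signatures for the others. An arrow
$\kappa\good{i^t}\mu$ therefore gives a path
\begin{equation}\label{lift}
\kappa^{\times t}\good{i}\cdot\good{\zeta i}\cdots
\good{\zeta^{t-1}i}\mu^{\times t}.
\end{equation}
This proves the ``if'' part. Conversely, if $\mu^{\times t}\in\FF(q,\eps)$,
then it has a good $i$-node for some $i$, so there is an arrow
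$\kappa\good{i^t}\mu$. By (\ref{lift}) and Lemma \ref{model},
$\kappa^{\times t}\in\FF(q,\eps)$. By induction on the size, $\kappa$ lies in
$\FF(q^t,\eps^t)$, and hence so does $\mu$.
\end{proof}

Let $J_2$ be Jordan's totient function, characterized by
$\sum_{t\mid s}J_2(t)=s^2$ for all $s\geq1$.

\begin{thm}\label{count}
Let $n\geq1$ and $p=mt$. Then
$$
\#\{\lam\in\KK_n\mid\HH^m(\lam)=\lam\}=
\begin{cases}
\#\Irr\H_{q^t}(m,n/t),&\text{if $t\mid n$ and $q^t\neq1$,}\\
0,&\text{otherwise.}
\end{cases}
$$
If $\H_q(p,p,n)$ is split over $K$, then
$$
\#\Irr\H_q(p,p,n)=\frac1p\sum_{\substack{t\mid\gcd(p,n)\\ q^t\neq1}}
J_2(t)\,\#\Irr\H_{q^t}(p/t,\,n/t).
$$
\end{thm}

\begin{proof}
The first formula follows from Lemmas \ref{model} and \ref{fold} and Theorem
\ref{known}. The orbit of $\lam$ has $p/o(\lam)$ elements, and by Lemma
\ref{cliff} it contributes $o(\lam)$ simple modules. Their total number is thus
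$$
\frac1p\sum_{\lam\in\KK_n}o(\lam)^2
=\frac1p\sum_{t\mid p}J_2(t)\,\#\{\lam\in\KK_n\mid t\text{ divides }o(\lam)\}.
$$
Now $t$ divides $o(\lam)$ exactly when $\HH^{p/t}(\lam)=\lam$.
\end{proof}

For example, let $p=n=3$ and let $q$ have order $6$. The $19$ Kleshchev
multipartitions are listed in \cite[\S3]{Hu2}, and the formula gives
$(19+8\cdot1)/3=9$ simple modules.

\begin{rem}
To recover the formulas in Hu's form, let $p=dk$ as in Section 3 and let $q$
have order $d\ell$. Since $\langle q\rangle\cap\langle\eps\rangle$ has order
$d$, we have $\gcd(k,\ell)=1$. Put $a=\gcd(m,k)$ and $\widetilde d=m/a$. Then
$\widetilde d$ divides $d$, and $t=(d/\widetilde d)(k/a)$ with $k/a$ prime to
$\widetilde d\ell$. So $q^t$ has order $\widetilde d\ell$. The $m$-th roots of
unity fall into $a$ orbits under $q^t$, each a coset of the group of
$\widetilde d$-th roots of unity. When $t\mid n$ and $\widetilde d\ell>1$, the
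product decomposition of Section 5 gives
$$
\#\Irr\H_{q^t}(m,n/t)=\sum_{n_1+\cdots+n_a=n/t}\ \prod_{j=1}^a
\#\Irr\H_{q^t}(\widetilde d,n_j).
$$
Thus Theorem \ref{count} yields \cite[Theorems 6.10 and 6.17]{Hu2}. When
$\widetilde d\ell=1$ there is no nonempty fixed point, as in
\cite[Corollary 6.12]{Hu2}. For $k=1$, the paths (\ref{lift}) give the
bijection of \cite[Corollary 6.9]{Hu2}.
\end{rem}

\end{document}
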